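\documentclass[pre,aps,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Eesc}{E^{\text{esc}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Creep of elastic manifolds in the thermodynamic limit:\\
the activation energy is the dominant barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Langevin dynamics of a harmonic elastic manifold driven
through a random medium with statistical tilt symmetry. In a fixed sample,
the velocity $v$ at vanishing temperature is controlled by the escape
barrier of one dominant configuration. We prove, in every dimension, that
this barrier also controls a macroscopic system. There is a deterministic
nonincreasing function $U(f)$ of the force such that, wherever $U$ is
continuous, $-T\ln v$ converges to $U(f)$ as the temperature vanishes and
the size diverges, in either order or simultaneously. The dominant barrier
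converges almost surely to the same value. The distribution of local
barriers in the steady state develops a gap that extends up to $U(f)$. The
proof is based on a finite-size criterion, by which the transition pathways
in a box of size $\ell$ locate the curve $U(f)$ to within $5\ell^{-1/4}$ in
force.
\end{abstract}
\maketitle

\section{Introduction}

Domain walls, vortex lines and charge density waves move through frozen
impurities that deform and pin them. Under a force $f$ smaller than the
depinning threshold, they advance only by thermal activation. Theories and
measurements of this creep motion~\cite{ioffe,chauve,lemerle,review} are
expressed through an Arrhenius law, $v\sim\exp[-U(f)/T]$, in which a single
energy stands for a landscape with infinitely many barriers.

Kolton, Rosso, Giamarchi and Krauth~\cite{krgk06,krgk09} gave this energy a
microscopic meaning. They showed that a string in a finite periodic sample
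spends almost all of its time, as $T\to0$, in the metastable state with the
largest escape barrier, and they computed this state from exact transition
pathways. As they emphasized, the method describes a macroscopic system only
if the limit $T\to0$ commutes with the thermodynamic limit. They supported
the exchange by Langevin simulations. They also observed that the
distribution of the dominant barrier narrows for lengths up to $32$, and
conjectured that their conclusions hold in higher dimensions.

The exchange of limits can fail. A finite string in a tilted washboard
potential moves at the rate at which kink pairs nucleate. An infinite one
moves at a rate proportional to the square root of the nucleation rate, so
that its activation energy is only half the barrier~\cite{buttiker}. A
similar reduction is proved for the Ising model~\cite{schonmann}. Disorder
brings a second difficulty, since a large sample contains rare regions with
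very high barriers, which might stop the motion~\cite{monthus}.

Later work has strengthened the numerical evidence. The critical force
appears to have a unique thermodynamic limit~\cite{unique}. Larger systems
were reached by selecting the smallest rearrangement in place of the lowest
barrier~\cite{ferrero}, and Arrhenius behavior was recently found when the
barriers are assigned as a power of the size of the
rearrangement~\cite{russo}. Closest to our conclusions, de~Geus, Rosso and
Wyart~\cite{degeus} studied a cellular automaton with prescribed single-block
barriers. They argued, and checked numerically, that the barrier
distribution has a gap whose edge sets the relaxation time. Rigorous results
on pinning~\cite{dds}, on ballistic motion~\cite{ds} and on finite-size
criteria~\cite{bt,fi} do not address thermal activation. We know of no
earlier proof that the dominant barrier has a limit, or that it governs the
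velocity of a large system.

In this paper we prove both facts for the Langevin equation, in any
dimension and with no assumption on the shape or size of the activated
events. The bounds are uniform in the system size, so they cover all ways of
taking the two limits.

The paper is organized as follows. Section~\ref{s:basic} defines the model
and its barriers, and Sec.~\ref{s:results} states the results.
Section~\ref{s:box} presents the finite-size criterion and deduces the
Arrhenius law from it. We conclude in Sec.~\ref{s:discussion}.
Appendix~\ref{a:finite} treats activated motion in a finite system,
Appendix~\ref{a:criterion} proves the criterion, and
Appendices~\ref{a:gap} and~\ref{a:bounds} concern the steady state and the
size of $U(f)$.

\section{Basic notions}
\label{s:basic}

\subsection{Elastic manifolds}

The manifold has real heights $h_x$ on the torus $(\ZZ/L\ZZ)^d$, $d\ge1$,
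and energy
\begin{equation}
H[h]=\frac12\sum_{\langle xy\rangle}(h_x-h_y)^2
     +\sum_x\left[V_x(h_x)-fh_x\right].
\end{equation}
It evolves according to
\begin{equation}
dh_x=\left[\Delta h_x+f+F_x(h_x)\right]dt+\sqrt{2T}\,dW_x .
\label{e:langevin}
\end{equation}
Here $\Delta$ is the lattice Laplacian, $F_x=-V_x'$ is the pinning force,
and the $W_x$ are independent Brownian motions. We make two assumptions on
the disorder.

(D1) The functions $F_x$ are locally Lipschitz, independent and identically
distributed. Their law is invariant under all real translations of the
height, and $\sup_{0\le u\le1}|F_x(u)|$ has finite moments of all orders.

(D2) A sample of size $L^d\times M$, with $M$ an integer, has potentials of
period $M$ in the height. Its forces satisfy (D1) with moments bounded
uniformly in $M$. On every fixed height interval their law converges in
total variation, as $M\to\infty$, to that of the infinite medium.

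For example, random-bond Gaussian disorder is obtained by taking for $V_x$ a
white noise, periodic or not, convolved with a smooth kernel of compact
support. For random-field disorder one constructs $F_x$ in this way and, in
a periodic sample, subtracts its mean over a period.

In a given sample, the process taken modulo a uniform shift by $M$ is an
ergodic diffusion. The velocity $v=\lim_{t\to\infty}h_x(t)/t$ therefore
exists, and depends only on the sample, on $f$ and on $T$. For $f>0$ it
satisfies $0\le v\le f$ (Appendix~\ref{a:gap}).

\subsection{Escape barriers}

Following Ref.~\cite{krgk09}, we define the escape barrier of a
configuration $\phi$ as
\begin{equation}
\Eesc[\phi]=\inf_{\eta(\cdot)}\,\max_s\,H[\eta(s)]-H[\phi].
\label{e:escape}
\end{equation}
The infimum runs over continuous paths from $\phi$ to a configuration of
strictly lower energy, and is infinite if there are none. The barrier
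vanishes unless $\phi$ is a local minimum. The dominant barrier of the
sample is
\begin{equation}
U_{L,M}(f)=\sup_\phi \Eesc[\phi].
\end{equation}

Inequalities between configurations are understood site by site. For $E>0$
we call $\phi$ an \emph{$E$-trap} if no path that starts at $\phi$, and
stays in $\{\eta\ge\phi,\ H[\eta]<H[\phi]+E\}$, reaches an energy below
$H[\phi]$. Every configuration with $\Eesc\ge E$ is an $E$-trap. We use the
same definitions in a box with fixed boundary heights. Both properties are
closed conditions, because an escape path survives a small change of $\phi$
or of $H$.

\subsection{Order and symmetry}

We rely on three known properties of the model.

\emph{No passing}~\cite{middleton}. Two solutions of Eq.~(\ref{e:langevin})
with the same disorder and noise remain ordered if their initial conditions,
boundary heights and driving forces are ordered.

\emph{Convexity}~\cite{krgk09}. The pointwise maximum and minimum of two
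configurations satisfy
\begin{equation}
H[\eta\vee\phi]+H[\eta\wedge\phi]\le H[\eta]+H[\phi].
\label{e:convex}
\end{equation}

\emph{Statistical tilt symmetry} (STS)~\cite{sts}. For a deterministic
profile $g$, the field $h-g$ feels the force $f+\Delta g_x$ and the disorder
$F_x(g_x+\cdot)$. By (D1), this disorder has the same law as $F$.

\section{The thermodynamic limit}
\label{s:results}

In Sec.~\ref{s:box} we construct a nonincreasing function
$U:(0,\infty)\to[0,\infty]$, which depends only on $d$ and on the law of the
infinite medium. We write $U(f^-)$ for its left limit. By monotonicity,
$U(f^-)=U(f)$ except at countably many forces at most.

\subsection{Velocity}

\textbf{Theorem 1.} \emph{Fix $f>0$, $E>0$ and $\kappa>0$. There exist
$T_0>0$ and $L_0$ such that, for each $T\le T_0$ and all $L,M\ge L_0$ with
$M\le L^\kappa$,}
\begin{equation}
\begin{aligned}
v&\le e^{-E/T} &&\text{if } E<U(f),\\
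v&\ge e^{-E/T} &&\text{if } E>U(f^-),
\end{aligned}
\end{equation}
\emph{with probability at least $1-L^{-2}$ over the samples.}

The temperature $T_0$ does not depend on the size, and $L_0$ does not depend
on the temperature. Together with $v\le f$, this gives at every continuity
point of $U$
\begin{equation}
\lim_{T\to0,\ L,M\to\infty}(-T\ln v)=U(f)
\label{e:joint}
\end{equation}
in probability, with no relation imposed between $T$ and $L$. The limit is
the same for all polynomial aspect ratios, including the choice
$M\sim L^{\zeta_{\text{dep}}}$ of Ref.~\cite{krgk09}.

\subsection{Barriers}

\textbf{Theorem 2.} \emph{Fix $f$, $E$ and $\kappa$ as above. For all
sufficiently large $L$ and $M$ with $M\le L^\kappa$,}
\begin{equation}
\begin{aligned}
U_{L,M}(f)&\ge E &&\text{if } E<U(f),\\
U_{L,M}(f)&\le E &&\text{if } E>U(f^-),
\end{aligned}
\end{equation}
\emph{with probability at least $1-L^{-2}$.}

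The proof is in Appendix~\ref{a:finite}. By the Borel--Cantelli lemma,
$U_{L,M}(f)\to U(f)$ almost surely at continuity points, along any sequence
$M(L)\to\infty$ of at most polynomial growth.

Appendix~\ref{a:bounds} shows that the limit is nontrivial. For random-bond
disorder with Gaussian or lighter tails, $U(f)$ is finite for every $f>0$.
For sufficiently strong disorder of finite range, it is positive on an
interval of forces.

\subsection{Steady state}

A macroscopic system at positive temperature is always moving somewhere, so
it cannot sit in a single configuration. What survives of the dominant
configuration is its stability.

A \emph{rearrangement} is a piecewise linear path of displacements $\xi(s)$,
$0\le s\le1$, with $\xi(0)=0$ and with support in a fixed finite set. Let
$\xi^x$ be its translate to the site $x$. Given $E,\epsilon>0$, we call $x$
\emph{active} in the configuration $h$ if
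\begin{equation}
\begin{aligned}
H[h+\xi^x(s)]&\le H[h]+E\quad\text{for all }s,\\
H[h+\xi^x(1)]&\le H[h]-\epsilon .
\end{aligned}
\label{e:active}
\end{equation}

\textbf{Theorem 3.} \emph{In every sample larger than the support of $\xi$,
the steady-state density of active sites satisfies}
\begin{equation}
n_{\text{act}}\le 2e^{-\epsilon/T}+C_\xi\,\frac{fv}{T^2}\,e^{E/T},
\label{e:gap}
\end{equation}
\emph{where $C_\xi$ depends only on $\xi$. If $E<U(f)$, then under the
conditions of Theorem 1 the density $n_{\text{act}}$ is exponentially small
in $1/T$, uniformly in the size.}

Equation~(\ref{e:gap}) is proved in Appendix~\ref{a:gap}. The last assertion
follows from Theorem 1, applied at an energy between $E$ and $U(f)$. At a
continuity point, Theorems 2 and 3 thus locate the same energy from two
sides. No configuration of a large sample has an escape barrier appreciably
above $U(f)$, and in the steady state any given local escape is almost never
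available with a barrier appreciably below $U(f)$.

\section{$T\to0$ dynamics in a finite box}
\label{s:box}

\subsection{Pinning force at a given barrier}

Let $B_\ell=\{x:|x|_\infty<\ell\}$, with boundary
$\partial B_\ell=\{|x|_\infty=\ell\}$. Let $\psi$ solve $\Delta\psi=-1$ in
$B_\ell$ with $\psi=0$ on the boundary. Comparison with
$(\ell^2-|x|^2)/2d$ and $(\ell^2-x_1^2)/2$ gives
\begin{equation}
\psi_0\ge \ell^2/2d,\qquad 0\le\psi\le\ell^2/2 .
\label{e:psi}
\end{equation}

Take the infinite medium, and truncate the values of $F$ to the interval
$[-Z,Z]$, where $Z=\ell^{1/12}$. At zero driving force, let $X$ be the
largest uniform boundary height for which the box has an $E$-trap with
$\phi_0\le0$. Thus $X$ measures how far the center can lag behind the
boundary when barriers of height $E$ hold it back. The corresponding pinning
force is
\begin{equation}
f_\ell(E)=\overline{X}/\psi_0 ,
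\end{equation}
where the bar denotes the disorder average. It is nonincreasing in $E$. We
set
\begin{equation}
\begin{aligned}
f_c(E)&=\limsup_{\ell\to\infty}f_\ell(E),\\
U(f)&=\sup\{E>0:f_c(E)>f\},
\end{aligned}
\label{e:U}
\end{equation}
with $U(f)=0$ if the set is empty. The temperature does not enter these
definitions.

\subsection{Finite-size criterion}

\textbf{Theorem 4.} \emph{Fix $\kappa$ and an upper bound for the positive
numbers $f$, $E$, $E'$. There is an $\ell_0$ such that, for every
$\ell\ge\ell_0$ and with $\delta=\ell^{-1/4}$:}

\emph{(a) If $f\le f_\ell(E)-5\delta$ and $E'<E$, then
$v\le\frac32e^{-E'/T}$.}

\emph{(b) If $f\ge f_\ell(E)+5\delta$ and $E'>E$, then
$v\ge\frac12e^{-E'/T}$.}

\emph{Each conclusion holds with probability at least $1-L^{-2}$ for
$T\le T_0$ and $L,M\ge L_0$ with $M\le L^\kappa$. The constants $T_0$ and
$L_0$ may depend on $\ell$, $f$, $E$, $E'$ and $\kappa$.}

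The proof, given in Appendix~\ref{a:criterion}, has three parts. We first
show that $X$ fluctuates by at most $Z\ell^{3/2}$ in order of magnitude,
which is much less than $\delta\psi_0$. We then drag the boundary of the box
at the speed $e^{-E'/T}$. As $T\to0$ at fixed $\ell$, the center lags behind
the boundary in case (a) and runs ahead of it in case (b). Finally we
transfer this property to all larger boxes at the same temperature and the
same speed. Each change of scale costs a small amount of force, and these
costs are summable. The barriers of the larger boxes never have to be
examined.

Propagating a finite-size condition through a sequence of scales is the
strategy of Bodineau and Teixeira~\cite{bt}. Here STS and the concentration
of $X$ ensure that one of the two conditions holds for every force outside a
window of width $10\delta$.

Theorem 1 follows directly. If $E<U(f)$, choose $E<E'<E''$ with
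$f_c(E'')>f$. There are arbitrarily large $\ell$ with
$f\le f_\ell(E'')-5\delta$, and (a) gives
$v\le\frac32e^{-E'/T}\le e^{-E/T}$ for small $T$. If $E>U(f^-)$, choose
$f'<f$ and $U(f')<E''<E'<E$. Then $f_c(E'')\le f'$, so that
$f\ge f_\ell(E'')+5\delta$ for all large $\ell$, and (b) gives
$v\ge e^{-E/T}$ for small $T$.

\section{Discussion and conclusions}
\label{s:discussion}

We have shown that the dominant barrier of Ref.~\cite{krgk09} is
self-averaging, and that its limit is the activation energy of the
macroscopic system. For this quantity, the exchange of limits on which the
method of exact transition pathways rests is a theorem in all dimensions.
The gap seen in the automaton of Ref.~\cite{degeus} is also present in the
microscopic dynamics, where barriers are collective and backward moves are
allowed.

The proof shows why rare regions do not change the exponent. A region of
size $\ell$ that is unusually slow, or unusually fast, exerts a limited
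force on the rest of the manifold. This force can be balanced by bending the
manifold, and the displacement that results at a distance $N\gg\ell$ grows
linearly in $N$. A small change of the drive produces a displacement that
grows as $N^2$, and so absorbs the bend. STS guarantees that the bent
manifold sees the same statistics as the flat one. The washboard of
Ref.~\cite{buttiker} lacks this symmetry.

The results have the following limits. We use continuous heights. The
integer-height model on which the algorithm of Ref.~\cite{krgk09} was run is
invariant only under integer tilts, and our proof does not cover it, nor
anharmonic or long-range elasticity. We have not excluded jumps of $U$. At a
jump, the theorems only confine the limit points to $[U(f),U(f^-)]$.
Finally, we determine neither the prefactor of the Arrhenius law nor the
roughness exponents of the steady state.

For experiments described by this model, Eq.~(\ref{e:joint}) means that the
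activation energy measured at fixed drive and low temperature is a property
of the material, independent of the size and shape of a large sample.

\appendix

\section{Activated motion in a finite system}
\label{a:finite}

In this appendix the medium is fixed and $F$ is bounded. The system is a
torus, or a box with fixed boundary heights. The measure
$\mu(d\eta)=e^{-H[\eta]/T}d\eta$ is reversible, and it remains so on
$\{\eta\ge\phi\}$ if the solution is reflected at the walls
$\eta_x=\phi_x$. A solution \emph{starts from a cube} $\mathcal Q$ if its
initial law is $\mu$ conditioned on $\mathcal Q$. An event is \emph{likely}
if its probability tends to one as $T\to0$. Distances are taken in the
maximum norm. The first two estimates are of a standard
type~\cite{fw,hks}. We prove them because we make no nondegeneracy
assumption on $H$.

\subsection{Time scales}

\textbf{(A1)} \emph{Let the solution, reflected or not, start from a cube
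$\mathcal Q$ in a bounded, relatively open set $\Omega$. Let
$H_0=\max_{\mathcal Q}H$ and $0<E'<E$. It is likely that $H<H_0+E$ up to the
time $e^{E'/T}$ or the exit from $\Omega$, whichever comes first.}

Choose $0<\epsilon<E-E'$ and let
$\Sigma=\overline\Omega\cap\{H\ge H_0+E-\epsilon\}$. By reversibility, the
probability to be in $\Sigma$ at a given time is at most
$\mu(\Sigma)/\mu(\mathcal Q)\le Ce^{-(E-\epsilon)/T}$. Observe the solution
at the multiples of a time $\theta$. If it reaches $H_0+E$ without being in
$\Sigma$ at the previous observation, it has moved by a distance
$\rho(\epsilon)>0$ within a time $\theta$. The drift is bounded on $\Omega$,
so for small $\theta$ this requires a noise increment of order $\rho$. Its
probability is at most $Ce^{-\rho^2/C\theta T}\le Ce^{-E/T}$ per step.
Summing over the $e^{E'/T}/\theta+1$ steps proves (A1).

\textbf{(A2)} \emph{Let the solution start from a cube in a bounded open set
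$\Omega$, and let $r>0$ and $0<E<E'$. It is likely that, before the time
$e^{E'/T}$, it leaves $\Omega$ or comes within distance $r$ of a
configuration with $\Eesc\ge E$.}

Let $\Omega'$ be the part of $\Omega$ at distance greater than $r$ from
these configurations. For $\eta\in\overline\Omega$, consider the component
of $\{H<H[\eta]+E\}$ that contains $\eta$. If it is bounded, $H$ has a
minimizer in it, and this minimizer has $\Eesc\ge E$. Whether it is bounded
or not, the component therefore contains a ball disjoint from $\Omega'$.

Join this ball, by a finite chain $\mathcal T$ of overlapping balls in the
component, to a ball $\mathcal B$ around $\eta$ on which
$H>H[\eta]-\epsilon$. If $G$ is smooth and supported in $\Omega'$, the
Poincar\'e inequality on $\mathcal T$ gives
$\int_{\mathcal B}G^2\le C\int_{\mathcal T}|\nabla G|^2$. We insert the
Boltzmann weights and cover $\overline\Omega$ by finitely many such balls
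$\mathcal B$, which yields
\begin{equation}
\int G^2d\mu\le Ce^{(E+\epsilon)/T}\int|\nabla G|^2d\mu .
\end{equation}
The lowest Dirichlet eigenvalue in $\Omega'$ is thus
$\lambda\ge C^{-1}Te^{-(E+\epsilon)/T}$. The probability to stay in
$\Omega'$ up to the time $t$ is at most
$[\mu(\Omega)/\mu(\mathcal Q)]^{1/2}e^{-\lambda t}\le Ce^{C/T-\lambda t}$.
Taking $\epsilon<E'-E$ proves (A2).

\subsection{Stability of traps}

\textbf{(A3)} \emph{Let $\phi$ be an $E$-trap at the force $f+\delta$, with
$\delta>0$, and let $0<E'<E$. There is an $r>0$ such that a solution at the
force $f$, started at or below $\phi+r$, is likely to stay below
$\phi+E/\delta$ up to the time $e^{E'/T}$. Both $r$ and the convergence are
uniform for $\phi$ in a bounded set.}

Let $\Omega$ be the component of $\{\eta\ge\phi,\ H_f[\eta]<H_f[\phi]+E\}$
that contains $\phi$. For $\eta=\phi+\xi$ we have
\begin{equation}
H_f[\eta]-H_f[\phi]=H_{f+\delta}[\eta]-H_{f+\delta}[\phi]
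   +\delta\sum_x\xi_x .
\end{equation}
On $\Omega$, the energy difference on the right is less than $E$. Since
$\phi$ is a trap, it is also nonnegative. Hence $\sum_x\xi_x<E/\delta$ on
$\Omega$. Choose $r$ such that $H_f-H_f[\phi]<(E-E')/2$ for
$0\le\xi\le2r$. The solution reflected at $\phi$ and started from the cube
$r\le\xi\le2r$ lies above the given one. By (A1) it is likely to stay in
$\Omega$. All constants depend on $\phi$ only through bounds on $\nabla H$
on a bounded set.

\textbf{(A4)} \emph{In a box, let $\phi$ be an $E$-trap and let $\chi$
minimize $H$ on $\{\eta\le\phi\}$. Then $\Eesc[\chi]\ge E$.}

This is a form of the convexity argument of Ref.~\cite{krgk09}. Let
$\eta(s)$ be a path from $\chi$ on which $H<H[\chi]+E$. By
Eq.~(\ref{e:convex}),
\begin{equation}
H[\eta\vee\phi]-H[\phi]\le H[\eta]-H[\chi]<E .
\end{equation}
The path $\eta\vee\phi$ starts at the trap $\phi$ and stays above it. The
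left side is therefore nonnegative, and $H[\eta]\ge H[\chi]$.

\subsection{Proof of Theorem 2}
\label{a:thm2}

We bound the velocity of a periodic sample by a renewal argument. Start from
a flat configuration. At a stopping time, replace the solution by a flat one
that lies below it at a multiple of $M$, and repeat. The rounds are
independent and identically distributed. By no passing, $v$ is at least the
mean advance per round divided by the mean duration. Restarting above the
solution gives an upper bound in the same way.

For a fixed sample and $0<f'<f$, we claim that for all small $T$
\begin{align}
U_{L,M}(f)<E&\ \Rightarrow\ v(f)\ge e^{-E/T},\label{e:fs1}\\
U_{L,M}(f)>E&\ \Rightarrow\ v(f')\le e^{-E/T}.\label{e:fs2}
\end{align}

For Eq.~(\ref{e:fs1}), take $U_{L,M}(f)<E''<E'<E$. Start from the cube
$-1\le\eta\le0$, and let $\Omega=\{H<H_0+E,\ \min_x\eta_x<M\}$. This set is
bounded. Indeed, $V$ is bounded, and the elastic energy grows quadratically
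with $\max\eta-\min\eta$ while the work of the force grows at most linearly.
This bounds the width, and $f>0$ then bounds $\eta$ from below, say
$\eta>-D$ with $D$ a multiple of $M$.

No configuration has $\Eesc\ge E''$. By (A1) and (A2), it is likely that the
solution leaves $\Omega$ before the time $e^{E'/T}$, and does so with
$\min\eta=M$. The solution $h$ started from $0$ lies above it. End a round
when $\min h$ reaches $M$ or $-D$, or when this time has elapsed. The mean
advance tends to $M$, which proves Eq.~(\ref{e:fs1}).

For Eq.~(\ref{e:fs2}), take $E<E'<E''<U_{L,M}(f)$ and, by periodicity, an
$E''$-trap $\phi\ge0$ at the force $f$. Let $D$ be a multiple of $M$ larger
than $\max\phi+E''/(f-f')$. End a round when $\max h=D$, or at the time
$e^{E'/T}$, and restart at $D$. By (A3), a round is likely to last for the
full time. This proves Eq.~(\ref{e:fs2}).

Now let $E<E'<U(f)$. By Eq.~(\ref{e:fs1}), a sample with $U_{L,M}(f)<E$ has
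$v>e^{-E'/T}$ for all small $T$. By Theorem 1, the latter event has
probability at most $L^{-2}$ for each $T\le T_0$. Fatou's lemma at fixed $L$
and $M$ gives $\Prob[U_{L,M}(f)<E]\le L^{-2}$. If $E>U(f^-)$, choose $f'<f$
and $E'$ with $U(f'^-)<E'<E$, and argue in the same way with
Eq.~(\ref{e:fs2}) and Theorem 1 at the force $f'$.

\section{Proof of the finite-size criterion}
\label{a:criterion}

Fix $m=\max\{8d+17,\,2(d+\kappa+3)\}$, and let $T\le1$. In this appendix,
``$\ell$ large'' refers to a threshold that depends only on $d$, $m$, the
moment bounds, and the upper bound on forces and energies. We use (A1)--(A4)
but not Theorem 2.

\subsection{Concentration of the pinning force}

We work in the truncated medium. For $\xi\ge0$ vanishing on the boundary,
\begin{multline}
H[\phi+\xi]-H[\phi]=\frac12\sum_{\langle xy\rangle}(\xi_x-\xi_y)^2\\
-\sum_x\int_0^{\xi_x}\left[\Delta\phi_x+f+F_x(\phi_x+u)\right]du .
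\label{e:cost}
\end{multline}
Any change that raises this cost for all $\xi\ge0$ preserves $E$-traps.
Lowering the boundary heights is such a change.

A trap satisfies $\Delta\phi+f+F\le0$. With boundary height $w$, the maximum
principle gives
\begin{equation}
\phi\ge w-(Z+|f|)\psi .
\label{e:traplow}
\end{equation}
At $f=0$, the ground state is a trap and lies below $w+Z\psi$. Hence
$|X|\le Z\psi_0$. The traps that enter the definition of $X$, with
$|w|\le Z\psi_0$, form a compact set, because $\phi-w+Z\psi$ is nonnegative,
superharmonic and bounded at the origin. So the maximum is attained, and $X$
is measurable.

We reveal the disorder one hyperplane $x_1=i$ at a time, in increasing
order, as in martingale estimates for growth models~\cite{kesten}. Suppose
that the disorder in the plane $i$ is replaced by any other realization. Let
\begin{equation}
g_x=-2Z\,(x_1-i)_+ ,
\end{equation}
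and replace $F_x(u)$ by $F_x(u-g_x)$ in the planes $x_1>i$. Then
$\Delta g=-2Z$ in the plane $i$, and $\Delta g=0$ elsewhere.

If $\phi$ is an $E$-trap of the old medium, then $\phi+g$ is an $E$-trap of
the new one, with boundary heights $w+g$. Indeed, the bracket in
Eq.~(\ref{e:cost}) is unchanged outside the plane $i$ and does not increase
in it. Since $-4Z\ell\le g\le0$, the new value of $X$ is at least the old
one minus $4Z\ell$.

The shift preserves the law of the unrevealed planes. The conditional mean
of $X$, as a function of the plane $i$, therefore ranges over an interval of
length at most $4Z\ell$. There are fewer than $2\ell$ planes, and the
Azuma--Hoeffding inequality~\cite{hoeffding} gives
\begin{equation}
\Prob\left[|X-\overline X|\ge s\right]\le2e^{-s^2/16Z^2\ell^3}.
\label{e:azuma}
\end{equation}

Next we apply STS with the profile $f\psi$ plus a constant. At the force $f$
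and boundary height $w$, it gives
\begin{equation}
\Prob[\exists\ E\text{-trap},\ \phi_0\le w+s]=\Prob[X\ge f\psi_0-s].
\label{e:shift}
\end{equation}
Let $\delta=\ell^{-1/4}$ and $q=2\exp(-\ell^{1/3}/64d^2)$. By
Eqs.~(\ref{e:psi}), (\ref{e:azuma}) and (\ref{e:shift}), for each $w$ the
following hold with probability at least $1-q$.

(S1) If $f\le f_\ell(E)-2\delta$, some $E$-trap has
$\phi_0\le w-\delta\psi_0$.

(S2) If $f\ge f_\ell(E)+2\delta$, every $E$-trap has
$\phi_0>w+\delta\psi_0$.

\subsection{Dragged cells}

The reflection $h\to-h$ preserves (D1) and (D2), and turns upper bounds on
the velocity into lower bounds. We therefore allow forces of either sign,
and a speed $c=\pm e^{-E'/T}$. At the scale $\ell$ we set
\begin{equation}
\begin{gathered}
Z=\ell^{1/12},\quad Q=(4d+3)Z,\quad A=\ell^{9/4},\\
R=\ell^8,\quad \tau=R/|c| ,
\end{gathered}
\end{equation}
and we add the scale as a subscript when needed.

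A \emph{cell} is the solution $u$ in $B_\ell$, for $0\le t\le2\tau$, with
force $f$, boundary height $ct$ and initial height $-A$. It is \emph{good}
if
\begin{equation}
\begin{aligned}
u_x(t)&\le ct+A &&\text{for all }x\text{ and }t,\\
u_0(t)&\ge ct+3 &&\text{for }\tau\le t\le2\tau .
\end{aligned}
\label{e:good}
\end{equation}
Let $p(\ell,f)$ be the probability, over disorder and noise, that the cell
is bad in the medium of period $M$.

To control the noise, extend it to negative times and let $z_x$ be the
stationary solution of $dz_x=-z_x\,dt+\sqrt{2T}\,dW_x$. The cell is
\emph{calm} if $|z_x(t)|\le Z$ and $|F_x(u)|\le Z$ for all $x\in B_\ell$,
$0\le t\le2\tau$ and $|u|\le3R$. The first condition fails with probability
at most $C\ell^{d+8}e^{(E'-Z^2/C)/T}$. By the moment assumption, the second
fails with a probability smaller than any power of $\ell$. For large $\ell$,
uniformly in $T$ and $M$,
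\begin{equation}
\Prob[\text{not calm}]\le\ell^{-m}/8 .
\label{e:calm}
\end{equation}

A strongly convex profile cannot be reached from above in a calm cell.
Precisely, let $\Phi_x(t)$ satisfy $|\partial_t\Phi|\le2$ and
$|\Phi|\le3R-2Z$.

\textbf{(B1)} \emph{If $\Delta\Phi_x\ge Q-1$, and $u\ge\Phi$ at the
neighbors of $x$, then $u_x-z_x$ cannot fall to $\Phi_x+Z$.}

At such a contact $u_x\le\Phi_x+2Z$, so that
\begin{equation}
\begin{aligned}
\partial_t(u_x-z_x)&=\Delta u_x+f+F_x+z_x\\
&\ge Q-1-4dZ-|f|-2Z>2 .
\end{aligned}
\end{equation}
This is incompatible with a contact from above. Note that
$u_x-z_x\ge\Phi_x+Z$ implies $u_x\ge\Phi_x$.

Apply (B1) to $\Phi=ct-A-3Z-Q\psi$, and its mirror image to $ct+3Z+Q\psi$.
Since $3Z+Q\ell^2/2\le A$, a calm cell satisfies
\begin{equation}
ct-2A\le u\le ct+A .
\label{e:crude}
\end{equation}
In particular, it satisfies the first line of Eq.~(\ref{e:good}).

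\subsection{The first scale}

\textbf{(B2)} \emph{Let $\ell$ be large. If $f\le f_\ell(E)-3\delta$ and
$E'<E$, then $p(\ell,-f)\le\ell^{-m}$ in the reflected medium, with $c<0$.
If $f\ge f_\ell(E)+3\delta$ and $E'>E$, then $p(\ell,f)\le\ell^{-m}$, with
$c>0$. Both bounds hold for all $T\le T_0$ and $M\ge M_0$.}

We first work in the truncated infinite medium.

In the first case we undo the reflection. The solution $h$ then starts at
$+A$, with boundary height $|c|t$. For each integer $w$ with $R<w\le2R$,
take the trap $\phi$ that (S1) provides at the force $f+\delta$. By
Eq.~(\ref{e:traplow}) it lies above $A$. By no passing and (A3), it is
likely that $h\le\phi+E/\delta$ as long as $|c|t\le w$. For
$w-1\le|c|t\le w$ this gives
\begin{equation}
h_0\le w-\delta\psi_0+E/\delta\le|c|t-3 ,
\end{equation}
because $\delta\psi_0\ge\ell^{7/4}/2d$ while $1/\delta=\ell^{1/4}$.

In the second case, let $w$ be an integer with $R-1\le w\le2R-2$, and assume
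(S2) at the force $f-\delta$. At the time $w/c$, start an auxiliary solution
from a cube below $w-2A$, with force $f-\delta$ and fixed boundary height
$w$. By Eq.~(\ref{e:crude}), it stays below a calm cell. Apply (A1) and (A2)
to the bounded set $\{H<H_0+E'+1\}$. It is likely that, within a time $1/c$,
the auxiliary solution comes within distance $r$ of an $E$-trap $\phi$. It
then lies above $\chi-r$, where $\chi$ is given by (A4).

Since $\chi$ is an $E$-trap, (S2) gives $\chi_0>w+\delta\psi_0$. Since
$\chi$ is a critical point of $H$, it belongs to a fixed bounded set.
Finally, no configuration below $\chi$ has a lower energy at the force
$f-\delta$. After reflection, $\chi$ is therefore a trap for every barrier
height. We continue the auxiliary solution at the force $f$, and use the
mirror image of (A3) with the barrier $E'+1$. This also fixes $r$. The
solution is likely to stay above $\chi-(E'+1)/\delta$ for a further time
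$2/c$. For $w+1\le ct\le w+2$ we obtain
\begin{equation}
u_0\ge w+\delta\psi_0-(E'+1)/\delta\ge ct+3 .
\end{equation}

Each case involves $R$ values of $w$. We let $T\to0$ at fixed $\ell$, using
dominated convergence for the disorder average. The upper limit of the
probability of a bad cell is at most $Rq+\ell^{-m}/8\le\ell^{-m}/4$.

By (D2), the periodic and infinite media can be coupled so that they agree
in $B_\ell\times[-3R,3R]$ with a probability that tends to one as
$M\to\infty$. A calm cell stays in this region by Eq.~(\ref{e:crude}), and
the truncation has no effect there. The two solutions then coincide.
Together with Eq.~(\ref{e:calm}), this proves (B2).

\subsection{Change of scale}

\textbf{(B3)} \emph{Let $\ell$ be large, $\delta=\ell^{-1/4}$ and
$N=\lceil\ell^{3/2}\rceil$. If $p(\ell,f)\le\ell^{-m}$, then
$p(N,f+\delta)\le N^{-m}$, at the same $T$, $c$ and $M$.}

Let $u$ be the cell of size $N$ at the force $f+\delta$. We regard the
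disorder and the noise as defined on all of $\ZZ^d$.

\emph{Profiles.} For an integer $j$ with $|j|<N$, define
\begin{equation}
\begin{aligned}
g_x&=\frac{\delta}{2d}\left(\frac{N^2}{2}-|x|^2\right),\\
g^j_x&=g_x+Q_N\sum_{i=j}^{j+2\ell-1}(x_1-i)_+ .
\end{aligned}
\end{equation}
Both profiles have a Laplacian of at least $-\delta$. We have $g^j\ge g$,
with equality for $x_1\le j$. In the slab $S_j=\{j\le x_1<j+2\ell\}$ we have
$\Delta g^j=Q_N-\delta$.

On $B_N\cup\partial B_N$, the difference $g^j-g$ is at most
$4Q_N\ell N=O(\ell^{21/8})$. This is much smaller than
$\delta N^2\ge\ell^{11/4}$. For large $\ell$ it follows that
\begin{equation}
g^j_0\ge3,\quad g^j\le N^2/2,\quad g^j\le-A_\ell\ \text{ on }\partial B_N .
\label{e:profile}
\end{equation}

\emph{Small cells.} Let $b=2A_N$. For $x\in B_N$, an integer
$0\le n\le2\tau_N/\tau_\ell$, and a profile $G$ equal to $g$ or $g^j$, set
\begin{equation}
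\Gamma_y(t)=G_y-(b-n+1)_++ct .
\end{equation}
Consider the solution in $x+B_\ell$ during the time interval
$[(n-1)\tau_\ell,(n+1)\tau_\ell]$, with boundary heights $\Gamma$, initial
heights $\Gamma-A_\ell$, and force $f-\Delta G\le f+\delta$. By STS, its
difference from $\Gamma$ has the law of $u-ct$ for a cell of size $\ell$. We
call it good if this difference satisfies the corresponding conditions
(\ref{e:good}). It is bad with probability $p(\ell,f)$, and it depends only
on the disorder and noise in $x+B_\ell$. For each profile, there are at most
$\ell^{2d+4}$ such cells.

\emph{Choice of the bend.} Let $j$ be the smallest first coordinate of the
center of a bad $g$-cell. If there is none, take $j=N-1$. We say that the
construction fails if there is a bad $g^j$-cell whose center has
$x_1\ge j+2\ell$. This cannot happen for $j=N-1$.

For a fixed $j$, the $g$-cells centered in the plane $x_1=j$ are independent
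of these $g^j$-cells, because they occupy disjoint sets of sites. Summing
over $j$, we obtain
\begin{equation}
\Prob[\text{failure}]\le\left(\ell^{2d+4}\ell^{-m}\right)^2\le N^{-m}/2 ,
\end{equation}
where we used $m\ge8d+17$. By Eq.~(\ref{e:calm}), it remains to show that
the large cell is good if it is calm and the construction does not fail.

\emph{Comparison.} Let
\begin{equation}
\Phi_x(t)=g^j_x-(b-t/\tau_\ell)_++ct .
\end{equation}
Initially $u>\Phi$ outside $S_j$, and $u-z>\Phi+Z_N$ in $S_j$. Suppose that
one of these inequalities first fails at a time $t^*\le2\tau_N$ and a site
$x\in B_N$. Up to this time, $u\ge\Phi$ on $B_N\cup\partial B_N$. By (B1),
$x$ is not in $S_j$.

Let $n=\lfloor t^*/\tau_\ell\rfloor$. Consider the small cell with indices
$(x,n)$ and with the profile $g$ if $x_1<j$, or $g^j$ if $x_1\ge j+2\ell$.
This cell is good. We claim that it lies below $u$ in $(x+B_\ell)\cap B_N$
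up to the time $t^*$. Its force is at most $f+\delta$, so by no passing we
need only check the boundary and initial heights.

(i) On $x+\partial B_\ell$ it equals $\Gamma\le\Phi\le u$.

(ii) On $\partial B_N$ it is at most $\Gamma+A_\ell\le ct=u$, by
Eq.~(\ref{e:profile}).

(iii) If $n\ge1$, it starts below $\Gamma\le\Phi\le u$. If $n=0$, we compare
from the time $0$, when it is at most $N^2/2-b+A_\ell\le-A_N=u(0)$.

The claim follows. Since $\Phi_x(t^*)\le\Gamma_x(t^*)+2$, it gives
$u_x(t^*)\ge\Gamma_x(t^*)+3>\Phi_x(t^*)$, a contradiction.

Hence $u\ge\Phi$ at all times. Moreover $b\tau_\ell\le\tau_N$, because
$b=O(\ell^{27/8})$ and $\tau_N/\tau_\ell\ge\ell^4$. For $t\ge\tau_N$ we thus
have $u_0\ge g^j_0+ct\ge ct+3$. This proves (B3).

\subsection{Velocity of a periodic sample}

Assume case (b) of Theorem 4, or case (a) after reflection, and denote by
$f$ the resulting force. By (B2), $p(\ell,f-2\delta)\le\ell^{-m}$. We
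iterate (B3) along the scales $\ell_1=\ell$,
$\ell_{k+1}=\lceil\ell_k^{3/2}\rceil$. Since
$\sum_k\ell_k^{-1/4}\le2\delta$, we obtain $p(\ell_k,f_k)\le\ell_k^{-m}$ for
all $k$, with forces $f_k\le f$.

Take the largest scale with $2\ell_k+1\le L$. For large $L$ it satisfies
$\ell_k\ge L^{1/2}$. Let $A$ and $\tau$ refer to this scale. Let $D$ be the
multiple of $M$ in $(A,A+M]$, and set $t_D=4D/|c|$.

At each site of the torus, place the small cells with $\Gamma=ct-A$, force
$f_k$ and $0\le n\le t_D/\tau$. There are at most $3ML^d$ of them. If all
are good, the solution started from $h=0$ satisfies
\begin{equation}
\min_xh_x(t)\ge ct-A\quad\text{for }t\le t_D .
\label{e:torus}
\end{equation}
This is the preceding comparison with $\Phi=\Gamma$, and with no slab and no
outer boundary. The cells with $n=0$ lie below $\Gamma+A=0$ at the time $0$.

Equation~(\ref{e:torus}) thus fails with probability at most
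$3L^{d+\kappa-m/2}\le3L^{-3}$. By Markov's inequality, outside a set of
samples of probability $30L^{-3}\le L^{-2}$, it holds with a noise
probability of at least $0.9$.

In such a sample we use the renewal argument of Appendix~\ref{a:thm2}. A
round ends early if $\min h$ reaches $ct-D$, and we then restart at
$\min(0,ct_D)-D$. Otherwise it ends at $t_D$, and we restart at $ct_D-D$.
These heights are multiples of $M$.

For $c>0$, the mean advance is at least $0.9\cdot3D-0.1D$ and the duration
is at most $t_D$. Hence $v\ge c/2$. For $c<0$, the advance is $-5D$ and the
mean duration is at least $0.9t_D$. Hence $v\ge-3|c|/2$. Undoing the
reflection completes the proof of Theorem 4.

\section{Gap in the local barriers}
\label{a:gap}

Let $\rho$ be the steady-state density on the configurations modulo a
uniform shift by $M$. It is positive, and it has Gaussian tails in the
noncompact directions. The probability current is $\rho j$, with
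$j_x=-\partial_x(H+T\ln\rho)$, where $\partial_x=\partial/\partial h_x$. The
current has zero divergence, and $\int\rho j_x=v$ for every $x$.

The vector $j_x-f$ is the gradient of a periodic function. Integration by
parts therefore gives the usual expression for the
dissipation~\cite{seifert},
\begin{equation}
\sum_x\int\rho j_x^2=L^dfv .
\label{e:dissipation}
\end{equation}
The left side is at least $L^dv^2$, so that $0\le v\le f$.

The function $G=\rho^{1/2}e^{H/2T}$ satisfies
$(\partial_yG)^2e^{-H/T}=\rho j_y^2/4T^2$. Let $S$ be the support of $\xi$,
and let $K$ bound the Euclidean norm of $d\xi/ds$. Writing
$h^s=h+\xi^x(s)$ and integrating $G$ along the path, we find
\begin{equation}
G(h)^2\le2G(h^1)^2+2K^2\int_0^1\!ds\sum_{y\in x+S}[\partial_yG(h^s)]^2 .
\end{equation}
If $x$ is active, we multiply by $e^{-H[h]/T}$ and use
Eq.~(\ref{e:active}):
\begin{multline}
\rho(h)\le2e^{-\epsilon/T}\rho(h^1)\\
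+\frac{K^2e^{E/T}}{2T^2}\int_0^1\!ds\sum_{y\in x+S}(\rho j_y^2)(h^s).
\end{multline}
We integrate over the configurations in which $x$ is active. The map
$h\mapsto h^s$ is a translation, so each integral on the right is bounded by
the corresponding integral over all configurations. Averaging over $x$ and
using Eq.~(\ref{e:dissipation}) gives Eq.~(\ref{e:gap}), with
$C_\xi=K^2|S|/2$.

\section{Bounds on the activation energy}
\label{a:bounds}

\subsection{Finiteness}

Suppose that $\exp[\lambda\sup_{[0,1]}(|V_x|+|F_x|)^2]$ has a mean bounded
uniformly in $M$ for some $\lambda>0$, and that $V_x$ is itself stationary.
This holds for bounded and for Gaussian random-bond disorder. Fix $f>0$ and
an integer $b\ge2$, and take $M=L$ large.

Let $Y_x(k)$ be the supremum of $|V_x|+|F_x|$ on $[k,k+b+1]$. The mean of
$e^{\lambda Y^2}$ is at most $Cb$. An integer configuration $k$, modulo a
uniform shift by $M$, is determined by $k_0\bmod M$ and by $\Delta k$.
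Therefore
\begin{equation}
\overline{\sum_k\exp\sum_x\left[\lambda Y_x(k_x)^2-|\Delta k_x|\right]}
\le M(3Cb)^{L^d}.
\end{equation}
By Markov's inequality, with a probability that tends to one, the exponent
is at most $C'L^d\ln b$ for every $k$.

Let $\phi$ be a local minimum, and let $k=\lfloor\phi\rfloor$. We have
$\Delta\phi+f=-F$, so that $|\Delta k_x|\le2d+f+Y_x$. The spatial average of
$Y_x^2$ is then at most $C''\ln b$.

Consider the pyramids $\xi^x_y=(b-|y-x|_\infty)_+$. For $0\le s\le1$,
\begin{equation}
H[\phi+s\xi^x]-H[\phi]\le I_x-sP_x ,
\end{equation}
where
\begin{equation}
P_x=\sum_y\xi^x_y(\Delta\phi_y+f),\quad
I_x=Cb^d+2\!\!\sum_{y\in x+B_b}\!\!Y_y .
\end{equation}
The spatial average of $P$ is $f\sum_y\xi^0_y$, which is of order
$fb^{d+1}$. That of $I$ is $O(b^d\sqrt{\ln b})$. We fix $b$ so large that
$P-I$ has an average of at least $1$.

Since $|\Delta\phi+f|\le Y$, the mean square of $P-I$ is at most a constant
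$C_b$. By the Cauchy--Schwarz inequality, $P_x>I_x$ on a fraction at least
$1/C_b$ of the sites. At one of these, $I_x$ is at most $C_b$ times its
spatial average. The pyramid at this site is an escape path whose barrier is
bounded independently of $\phi$ and $L$. Theorem 2 now gives $U(f)<\infty$.

\subsection{Positivity}

Suppose that $F_x$ has a finite range of dependence $r_0$ in the height, and
takes negative values with positive probability. Call $(x,k)$ open if
$F_x\le-K$ on some subinterval of length $b$ of $[kD,(k+1)D-r_0]$. These
events are independent. For suitably small $K,b>0$, their probability tends
to one as $D\to\infty$.

When this probability is close enough to one, Lipschitz
percolation~\cite{lipschitz} provides almost surely integers $k_x\ge1$,
$x\in\ZZ^d$, that differ by at most one between neighbors and for which all
$(x,k_x)$ are open. We fix such a $D$, and multiply the disorder by a
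constant large enough that $K>4dD+f$.

Let $\phi_x$ be the lower end of the subinterval at $(x,k_x)$. Then
$|\Delta\phi|\le4dD$. For $0\le\xi\le b$, the cost in Eq.~(\ref{e:cost}) is
at least $(K-4dD-f)\sum_x\xi_x$. Thus $\phi$ is an $E$-trap in every large
box, with $E=(K-4dD-f)b$, and it remains one when the boundary is lowered to
$0$. The law of $\phi_0$ does not depend on $\ell$.
Equations~(\ref{e:azuma}) and~(\ref{e:shift}) then give $f_c(E)\ge f$, so
that $U\ge E$ on the interval $(0,f)$.

\end{document}
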